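\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{The spectrum of the bilateral shift on anisotropic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marra and Smania built anisotropic Besov spaces for the bilateral shift on a finite alphabet and bounded the essential spectral radius of the transfer operator from above. We determine the whole spectrum on these spaces, for a wider range of parameters. It consists of a closed annulus with explicit radii, together with the resonances of the unilateral shift that lie beyond it. In particular the earlier bound is not sharp in general. We then extend the spaces, with an exact formula for the essential spectral radius, to Markov shifts on countable alphabets. There a spectral gap can be achieved if and only if the Gibbs state is strongly positively recurrent. As an application, the measure of maximal entropy of every topologically mixing $C^\infty$ surface diffeomorphism with positive entropy lies in a space of distributions with a spectral gap on which H\"older functions are multipliers.
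\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Once a suitable Banach space has been chosen, the statistical behavior of a hyperbolic system can be read from the spectrum of its transfer operator. The eigenvalues beyond the {\it essential spectral radius}, known as {\it resonances}, give an asymptotic expansion of correlations, and the essential spectral radius limits the precision of this expansion.

For unilateral shifts and expanding maps the picture is rather complete (see Bowen \cite{Bo} and Parry and Pollicott \cite{PP}). Exact values of the essential spectral radius were found by Collet and Isola \cite{CI} and by Gundlach and Latushkin \cite{GLa}. See also Tanaka \cite{Ta}, and Butterley and Smania \cite{BS} for lower bounds on spaces with discontinuous functions. When the alphabet is countable a spectral gap may fail to exist. Cyr and Sarig \cite{CS} proved that the unilateral shift admits one precisely when the potential is {\it strongly positively recurrent}. Buzzi, Crovisier and Sarig \cite{BCS} showed that this condition holds for suitable codings of all $C^\infty$ surface diffeomorphisms with positive entropy.

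Invertible systems were first studied by reduction to the unilateral shift, as in the work of Ruelle \cite{Ru} and Haydn \cite{Ha} on resonances. A direct approach, through {\it anisotropic spaces of distributions}, started with Blank, Keller and Liverani \cite{BKL}. It was developed by Gou\"ezel and Liverani \cite{GL}, by Baladi and Tsujii \cite{BT}, who bounded the essential spectral radius by a pressure, and by many others. We refer to Baladi's book \cite{Ba}. Galatolo and Lucena \cite{GLu} used related spaces of measures for skew-products with contracting fibers.

Marra and Smania \cite{MS} showed that anisotropic spaces need no smooth structure. Given H\"older potentials $\phi_+$ and $\psi_-$ on the future and on the past of a full shift with finitely many symbols, they defined spaces $B^{s,-t}$ on which the transfer operator $\cL$ has a spectral gap. Their main theorem gives the bound
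\begin{equation}\label{old}
r_e(\cL)\leq \max\{e^{sM_+(\phi_+)},e^{tM_-(\psi_-)}\},
\end{equation}
where $M_\pm$ denotes the largest integral with respect to an invariant probability. Is this the true value? What does the spectrum look like inside this radius? And how much survives for countable alphabets?

{\it This work answers the three questions.} The true value is
$$r_e(\cL)=\max\{e^{sM_+(\phi_+)},e^{P(\phi_++t\psi_-)}\},$$
where $P$ is the topological pressure. In the whole range of parameters of \cite[Theorem 1]{MS} it equals $e^{sM_+(\phi_+)}$, so the past costs nothing. Inside this radius the spectrum is an annulus, and we compute its inner radius too. For countable alphabets one more term enters the formula, and we obtain a bilateral and quantitative counterpart of the theorem of Cyr and Sarig.

Several of our tools are borrowed. Estimating a transfer operator atom by atom is the method of Arbieto and Smania \cite{AS} and of \cite{MS}. In the stable direction we use dipoles, as in Arens and Eells \cite{AE} and Marra, Morelli and Smania \cite{MMS}. Separating the marginal from a contracting part is in the spirit of \cite{GLu}. Our weights are the Lyapunov functions of Markov chain theory \cite{MT}, and the new term in the formula is modeled on Wu's formula for Markov kernels \cite{Wu}.

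\section{Markov shifts and Gibbs states}\label{setting}

\subsection{Shifts} Let $\cA$ be the vertex set of a strongly connected and aperiodic directed graph. It is finite or countable and has at least two elements, called {\it symbols}. The graph need not be locally finite. It is not a single cycle, so some symbol has two successors and some symbol has two predecessors.

Let $I$, $I^+$ and $I^-$ be the spaces of paths indexed by $\mathbb{Z}$, by $\{0,1,\dots\}$ and by $\{\dots,-2,-1\}$. Let $I^-_a$ be the set of $y\in I^-$ that can be followed by the symbol $a$. A point of $I$ is a pair $(x,y)$ with $x\in I^+$ and $y\in I^-_{x_0}$. The bilateral shift is
$$\sigma(x,y)=(\sigma_+x,\,yx_0),$$
where $\sigma_+$ is the unilateral shift on $I^+$.

\subsection{Cylinders and words} A {\it word} is a finite path $w=w_0\dots w_{n-1}$, and $|w|=n$ is its length. We juxtapose paths only when the result is a path. The {\it cylinder} $[w]$ is the set of $x\in I^+$ that start with $w$.

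The letter $C$ denotes positive constants that depend only on the fixed data, and never on words, points or numbers of iterations. We write $A\asymp B$ for $C^{-1}B\leq A\leq CB$.

\subsection{Gauges and metrics} We fix two {\bf gauges} $\ell_+$ and $\ell_-$. These are functions from words to $(0,1]$, equal to $1$ on the empty word, such that for some $\theta<1$
\begin{gather*}
\ell_+(uv)\leq \ell_+(u),\qquad \ell_-(uv)\leq \ell_-(v),\qquad \ell_\pm(uv)\asymp\ell_\pm(u)\ell_\pm(v),\\
\inf_{a\in\cA}\ell_\pm(a)>0,\qquad \ell_\pm(w)\leq C\theta^{|w|}.
\end{gather*}
One example is $\ell_\pm(w)=2^{-|w|}$. For $x\neq x'$ let $d_+(x,x')$ be the value of $\ell_+$ on their longest common prefix. For $y\neq y'$ let $d_-(y,y')$ be the value of $\ell_-$ on their longest common suffix. These metrics are bounded by $1$, and
$$d_+(ux,ux')\asymp \ell_+(u)d_+(x,x'),\qquad d_-(yu,y'u)\asymp\ell_-(u)d_-(y,y').$$

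\subsection{Gibbs states} By a {\bf Gibbs state} we mean a mixing $\sigma$-invariant probability $\nu$ whose marginal $\nu_+$ on $I^+$ is positive on cylinders and has the following property. There are $g\colon I^+\to(0,\infty)$ and $s_+>0$ such that $\nu_+[av]=\int_{[v]}g(ax)\,d\nu_+(x)$ for every symbol $a$ and nonempty word $v$, and
\begin{equation}\label{holder}
|\log g(ax)-\log g(ax')|\leq Cd_+(x,x')^{s_+}\quad\text{whenever } x_0=x_0'.
\end{equation}
With $\ell_\pm(w)=2^{-|w|}$ this covers the Ruelle--Perron--Frobenius measure of every positively recurrent weakly H\"older potential \cite{ADU,Sa1}. It also covers every stationary Markov chain with positive transition probabilities on the edges of the graph, and in that case \eqref{holder} holds for all $s_+$.

For a nonempty word $w$, let $\nu_w$ be the normalized restriction of $\nu_+$ to $[w]$.

\begin{lemma}\label{dist} If $v$ is nonempty, the push-forward of $\nu_{uv}$ by $\sigma_+^{|u|}$ is $f_{u,v}\nu_v$, where
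$$f_{u,v}\asymp 1\quad\text{and}\quad |f_{u,v}(x)-f_{u,v}(x')|\leq Cd_+(x,x')^{s_+}\quad\text{on }[v].$$
In particular, for every Borel function $\Phi\geq0$ and every symbol $a$,
\begin{equation}\label{markov}
\int\Phi\circ\sigma_+^{|u|}\,d\nu_{ua}\asymp\int\Phi\,d\nu_a.
\end{equation}
\end{lemma}
\begin{proof} Let $n=|u|$. The function $f_{u,v}$ is proportional to $\prod_{j<n}g(u_j\dots u_{n-1}x)$. By \eqref{holder},
$$|\log f_{u,v}(x)-\log f_{u,v}(x')|\leq C\sum_{j<n}\theta^{(n-1-j)s_+}d_+(x,x')^{s_+}\leq Cd_+(x,x')^{s_+}.$$
Since $\int f_{u,v}\,d\nu_v=1$, both estimates follow.
\end{proof}

\subsection{The classical setting}\label{classical} We use this name for the following data, which for the full shift are those of \cite{MS}. The alphabet is finite. The functions $\phi_+\colon I^+\to\mathbb{R}$ and $\psi_-\colon I^-\to\mathbb{R}$ are H\"older potentials with zero pressure, and $m_+$ and $m_-$ are the probabilities fixed by the duals of their Ruelle operators. The gauges are
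$$\ell_+(w)=m_+[w],\qquad \ell_-(w)=m_-\{y\colon y\text{ ends with }w\}.$$
Regard both potentials as functions on $I$. The Gibbs property \cite{Bo,PP} says that
\begin{equation}\label{gibbs}
\ell_+(w)\asymp\exp\sum_{j<n}\phi_+(\sigma^j(x,y)),\qquad \ell_-(w)\asymp\exp\sum_{j<n}\psi_-(\sigma^j(x,y))
\end{equation}
for $|w|=n$ and $x\in[w]$. Together with the exponential decay of the measures of cylinders, this shows that $\ell_\pm$ are gauges.

Fix $s_+>0$ such that $\phi_+\in C^{s_+}(I^+,d_+)$, and let $\nu$ be the equilibrium state of $\phi_+$ on $I$. Then $\nu_+=hm_+$, where $h=\lim_n\cL_{\phi_+}^n1>0$ and $\cL_{\phi_+}f(x)=\sum_a e^{\phi_+(ax)}f(ax)$. The summation in the proof of Lemma \ref{dist}, applied to $\phi_+$, gives $h\in C^{s_+}(I^+,d_+)$. So $g=e^{\phi_+}h/h\circ\sigma_+$ satisfies \eqref{holder}.

\subsection{Recurrence and weights} Return to the general case. For $F\subset\cA$ let $\tau_F=\inf\{n\geq0\colon x_n\in F\}$. The Gibbs state $\nu$ is {\bf strongly positively recurrent} if $\nu(\tau_{\{a\}}>n)$ decays exponentially for some symbol $a$. This is Sarig's condition \cite{Sa2} for the potential $\log g$, written in terms of the measure. We also consider
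$$\kappa_\infty=\inf_{F\text{ finite}}\ \limsup_n\ \nu(\tau_F>n)^{1/n},$$
whose logarithm plays the role of a pressure at infinity (compare Velozo \cite{Ve}).

\begin{defi} A {\bf weight} is a function $V\colon\cA\to[1,\infty)$ such that
\begin{equation}\label{weight}
\int V(x_n)\,d\nu_a\leq CV(a)\quad\text{for all }a\in\cA\text{ and }n\geq0.
\end{equation}
\end{defi}

The constant $1$ is always a weight. Given $s,t>0$ and a weight $V$, put
\begin{align*}
q_n&=\sup_{|u|=n}\ell_+(u)^s, & R_+&=\limsup_n q_n^{1/n},\\
p_n&=\sup_{a}\frac1{V(a)}\int\ell_-(x_0\dots x_{n-1})^t\,V(x_n)\,d\nu_a, & R_-&=\limsup_n p_n^{1/n},\\
\kappa_n&=\inf_{F\text{ finite}}\ \sup_a\frac1{V(a)}\int_{\{x_n\notin F\}}V(x_n)\,d\nu_a, & \kappa(V)&=\limsup_n\kappa_n^{1/n}.
\end{align*}
We have $R_+\leq\theta^s$, $R_-\leq\theta^t$ and $\kappa(V)\leq1$. If the alphabet is finite then $\kappa(V)=0$.

\section{Main results: Exact spectrum and Spectral gap}

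In Section \ref{spaces} we define, for every weight $V$ and all $0<s<s_+$ and $t>0$, a Banach space of distributions $B^{s,-t}_V$. We omit $V$ when $V=1$. In the setting of \cite{MS} the space $B^{s,-t}$ is the one defined there (Proposition \ref{same}). The transfer operator $\cL$ is the push-forward by $\sigma$.

\begin{mainthm}[Exact Spectrum for Finite Alphabets]\label{main1} In the classical setting let $0<s<s_+$ and $t>0$, and define
$$R=\max\{e^{sM_+(\phi_+)},e^{P(\phi_++t\psi_-)}\},\qquad R_0=\exp\Big(\min_\mu\int (s\phi_++t\psi_-)\,d\mu\Big),$$
where $\mu$ runs over the $\sigma$-invariant probabilities. Then $0<R_0<R<1$, and:
\begin{itemize}
\item[A.] $\cL$ is bounded and invertible on $B^{s,-t}$, and $r_e(\cL)=R$.
\item[B.] If $s\leq\min\{t,1\}$ then $r_e(\cL)=e^{sM_+(\phi_+)}$, whatever $\psi_-$ is.
\item[C.] The spectrum of $\cL$ on $B^{s,-t}$ is
$$\{z\in\mathbb{C}\colon R_0\leq|z|\leq R\}\ \cup\ \mathcal{E},$$
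where $\mathcal{E}$ is the finite set of eigenvalues of $\cL_{\phi_+}$ on $C^{s_+}(I^+,d_+)$ with modulus larger than $R$. Each point of $\mathcal{E}$ is an eigenvalue of $\cL$ with the same algebraic multiplicity.
\end{itemize}
\end{mainthm}

The main theorem of \cite{MS} assumes, besides $s<s_+$, that $s<t<1$ and that $t$ is smaller than a H\"older exponent of $\psi_-$. So Theorem \ref{main1}.B applies to all the cases considered there. For example, take two symbols, $m_+$ uniform, $m_-$ Bernoulli with weights $p\geq 1-p$, and $s<t<1$. The spectrum is
$$\{2^{-s}(1-p)^t\leq|z|\leq2^{-s}\}\cup\{1\},$$
while the right side of \eqref{old} is $\max\{2^{-s},p^t\}$, which tends to $1$ as $p\to1$.

The next result holds for every alphabet. The {\it observables} $\gamma$ and the quantity $K(\gamma)$ are defined in Section \ref{evaluation}. They include the functions $\gamma$ allowed in \cite[Theorem 1]{MS}.

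\begin{mainthm}[Essential Spectral Radius and Spectral Gap]\label{main2} Let $\nu$ be a Gibbs state, $V$ a weight, $0<s<s_+$ and $t>0$.
\begin{itemize}
\item[A.] The powers $\cL^n$, $n\geq0$, are uniformly bounded on $B^{s,-t}_V$, and
$$r_e(\cL)=\max\{R_+,R_-,\kappa(V)\}.$$
\item[B.] Let $\alpha,\beta>0$ satisfy $s/\alpha+t/\beta<1$. Suppose that $\rho\colon I\to\mathbb{C}$ satisfies $|\rho|\leq H$ and
\begin{equation}\label{mult}
|\rho(x,y)-\rho(x',y')|\leq H\big(d_+(x,x')^\alpha+d_-(y,y')^\beta\big).
\end{equation}
Then $\rho$ is a multiplier on $B^{s,-t}_V$ with norm at most $CH$.
\item[C.] If $\kappa(V)<1$ then $\cL$ has a {\bf spectral gap}. That is, $\nu\in B^{s,-t}_V$ and there is $\lambda<1$ such that
$$\|\cL^n\mu-\langle\mu,1\rangle\nu\|\leq C\lambda^n\|\mu\|\quad\text{for all }\mu\in B^{s,-t}_V\text{ and }n\geq0.$$
Consequently, for $\rho$ as in B and every observable $\gamma$,
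$$\big|\langle\cL^n(\rho\mu),\gamma\rangle-\langle\mu,\rho\rangle\langle\nu,\gamma\rangle\big|\leq C\lambda^nH\,K(\gamma)\|\mu\|.$$
\end{itemize}
\end{mainthm}

The multipliers of \cite{MS} correspond to $\alpha=\beta=2t$ with $s<t$. The estimate in B can fail as soon as $s/\alpha+t/\beta>1$ (Remark \ref{sharp}).

One may suspect that a different construction would give a spectral gap in cases where ours does not. This cannot happen within the following wide class. Call a Banach space of distributions $\cB$ {\bf admissible} if
\begin{itemize}
\item[-] $\nu\in\cB$, the functional $\mu\mapsto\langle\mu,1\rangle$ is continuous, and $\cL$ is bounded on $\cB$;
\item[-] there are finite sets $F_i\uparrow\cA$ such that the multiplications by $1_{\{x_0\in F_i\}}$ are bounded on $\cB$ and converge strongly to the identity.
\end{itemize}

\begin{mainthm}[Characterization of the Spectral Gap]\label{main3} Let $\nu$ be a Gibbs state.
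\begin{itemize}
\item[A.] On every admissible space, $r_e(\cL)\geq\kappa_\infty$.
\item[B.] If $\kappa_\infty<r<1$ then there is a weight with $\kappa(V)\leq r$.
\item[C.] The following are equivalent.
\begin{itemize}
\item[i.] $\nu$ is strongly positively recurrent.
\item[ii.] $\kappa_\infty<1$.
\item[iii.] There is a weight $V$ such that $\cL$ has a spectral gap on $B^{s,-t}_V$ for all $0<s<s_+$ and $t>0$.
\item[iv.] $r_e(\cL)<1$ on some admissible space.
\end{itemize}
\item[D.] If $\nu$ is a Markov measure, the infimum of $r_e(\cL)$ over all admissible spaces is exactly $\kappa_\infty$.
\end{itemize}
\end{mainthm}

The coding of \cite{BCS} carries these spaces to nonuniformly hyperbolic diffeomorphisms.

\begin{maincor}[Spectral Gap for Diffeomorphisms]\label{main4} Let $f$ be a $C^{1+}$ diffeomorphism of a closed manifold $X$ that has positive entropy and is strongly positively recurrent in the sense of \cite{BCS}. Let $\mu_f$ be a mixing measure of maximal entropy and $0<\beta\leq1$. There is a Banach space of distributions $\cB$, continuously embedded in $C^\beta(X)^\star$ and containing $\mu_f$, and there is $\lambda<1$, such that
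$$\|\rho\mu\|_\cB\leq C\|\rho\|_{C^\beta}\|\mu\|_\cB,\qquad \|f_\star^n\mu-\langle\mu,1\rangle\mu_f\|_\cB\leq C\lambda^n\|\mu\|_\cB$$
for all $\mu\in\cB$, $\rho\in C^\beta(X)$ and $n\geq0$.
\end{maincor}

By \cite{BCS}, the hypotheses hold for every topologically mixing $C^\infty$ diffeomorphism of a closed surface with positive entropy. The exponential mixing of $\mu_f$ is a theorem of \cite{BCS}; the corollary adds a space on the manifold, with H\"older multipliers, on which $f$ itself has a spectral gap. This space depends on the coding, and we do not claim that it contains the volume.

\subsection{Do we really need weights?} We do. Suppose that $\cA$ is infinite and every symbol has finitely many predecessors. Only finitely many symbols lead to a given finite set in exactly $n$ steps, so for $V=1$ we have $\kappa_n=1$ for all $n$. By Theorem \ref{main2}.A the unweighted space then has no spectral gap, however recurrent $\nu$ may be.

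\section{Banach Spaces}\label{spaces}

Fix $0<s<s_+$, $t>0$ and a weight $V$. For a nonempty word $w$ let
$$W(w)=\max_{0\leq j<|w|}\ \ell_+(w_0\dots w_{j-1})^{-s}\,V(w_j).$$
Then $W(a)=V(a)$ for a symbol $a$. For nonempty words $w$ and $v$,
\begin{equation}\label{W}
1\leq V(w_0)\leq W(w)\leq W(wv)\asymp\max\{W(w),\ell_+(w)^{-s}W(v)\}.
\end{equation}
If $V=1$ then $W(w)\asymp\ell_+(w)^{-s}$.

\subsection{The space of measures $B^s_V$} Let $B^s_V$ be the space of complex measures on $I^+$ of the form $\eta=\sum_wc_w\nu_w$, with $\sum_w|c_w|W(w)<\infty$. The norm $\|\eta\|$ is the infimum of these sums. It dominates the total variation, and $B^s_V$ is a Banach space, being a quotient of $\ell^1$ by a closed subspace.

\begin{lemma}\label{expand} Let $\alpha>s$. Suppose that $f\colon[w]\to\mathbb{C}$ satisfies
$$|f|\leq H,\qquad|f(x)-f(x')|\leq H\big(d_+(x,x')/\ell_+(w)\big)^\alpha.$$
Then $\|f\nu_w\|\leq CH\,W(w)$. For fixed $w$ and $H$, these measures $f\nu_w$ form a relatively compact subset of $B^s_V$.
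\end{lemma}
\begin{proof} Choose a point $x^u$ in each cylinder $[u]$, and let $v^-$ be the word $v$ without its last symbol. Telescoping gives $f\nu_w=\sum_vc_v\nu_{wv}$, where $c_\emptyset=f(x^w)$ and
$$c_v=\big(f(x^{wv})-f(x^{wv^-})\big)\nu_w[wv].$$
Since $\ell_+(wv^-)\leq C\ell_+(w)\ell_+(v)$, we have
\begin{equation}\label{coef}
|c_v|\leq CH\,\ell_+(v)^\alpha\,\nu_w[wv].
\end{equation}
By \eqref{W}, $W(wv)\leq CW(w)+C\ell_+(w)^{-s}\ell_+(v)^{-s}\sum_jV(v_j)$. Let $a$ be the last symbol of $w$. By \eqref{markov} and \eqref{weight}, for every $j\geq0$
$$\ell_+(w)^{-s}\int V(x_{|w|+j})\,d\nu_w\leq C\ell_+(w)^{-s}V(a)\leq CW(w).$$
Therefore
$$\sum_{|v|=k}\ell_+(v)^\alpha\,\nu_w[wv]\,W(wv)\leq C(k+1)\theta^{k(\alpha-s)}W(w),$$
which is summable in $k$. This proves the estimate. The bound \eqref{coef} does not depend on $f$, and the sequences dominated by a fixed summable sequence form a compact subset of $\ell^1$. This proves compactness.
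\end{proof}

Lemmas \ref{dist} and \ref{expand} give
\begin{equation}\label{branch}
\|f_{u,v}\nu_v\|\leq CW(v).
\end{equation}

\subsection{The anisotropic space $B^{s,-t}_V$} A {\bf test function} is a bounded function on $I$ that depends on finitely many coordinates. A {\bf distribution} is a linear functional on the test functions. Finite complex measures are identified with the distributions they define. The transfer operator is given by
$$\langle\cL\mu,\gamma\rangle=\langle\mu,\gamma\circ\sigma\rangle.$$
There are two kinds of {\bf atoms}, the {\it simple atoms} and the {\it dipoles}:
$$\frac{\nu_w\times\delta_y}{W(w)}\qquad\text{and}\qquad\frac{\nu_w\times(\delta_y-\delta_{y'})}{W(w)\,d_-(y,y')^t},\qquad y\neq y'\text{ in }I^-_{w_0}.$$
For a test function $\gamma$ let $\|\gamma\|_\star=\sup_e|\langle e,\gamma\rangle|$, where $e$ runs over the atoms. This is finite, because $d_-(y,y')$ is bounded below when the last $k$ symbols of $y$ and $y'$ do not all agree and $k$ is fixed.

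Let $B^{s,-t}_V$ be the space of distributions $\mu=\sum_ic_ie_i$, where the $e_i$ are atoms and $\sum_i|c_i|<\infty$. The norm $\|\mu\|$ is the infimum of $\sum_i|c_i|$. Again this is a quotient of an $\ell^1$ space by a closed subspace, and $|\langle\mu,\gamma\rangle|\leq\|\mu\|\,\|\gamma\|_\star$. The operators below act term by term on such series, so it is enough to estimate them on atoms. If $\eta\in B^s_V$ is carried by $[a]$ and $y,y'\in I^-_a$, then
\begin{equation}\label{tensor}
\|\eta\times\delta_y\|\leq\|\eta\|,\qquad\|\eta\times(\delta_y-\delta_{y'})\|\leq\|\eta\|\,d_-(y,y')^t.
\end{equation}

The next statement is proved in the Appendix.

\begin{prop}\label{same} Consider the classical setting over a full shift, with $s,t\in(0,1)$ and $s<s_+$. Then $B^{s,-t}$ is the space $B^s_{1,1}(I^+)\otimes B^{-t}_{1,1}(I^-)$ of \cite{MS}, with an equivalent norm, and $\cL$ is the operator studied there.
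\end{prop}

\subsection{Evaluation on observables}\label{evaluation} A Borel function $\gamma\colon I\to\mathbb{C}$ is an {\bf observable} if there is $K$ such that for all nonempty $w$ and all $y,y'\in I^-_{w_0}$
$$\int|\gamma(\cdot,y)|\,d\nu_w\leq KW(w),\qquad\int|\gamma(\cdot,y)-\gamma(\cdot,y')|\,d\nu_w\leq KW(w)d_-(y,y')^t.$$
Let $K(\gamma)$ be the least such $K$. Bounded Borel functions that are uniformly $t$-H\"older in $y$ are observables. In the classical setting with $s<1$, H\"older's inequality gives $\int|f|\,d\nu_w\leq CW(w)\|f\|_{L^{1/s}(m_+)}$, so the functions $\gamma$ of \cite[Theorem 1.v]{MS} are observables.

\begin{lemma}\label{eval} For each observable $\gamma$ there is a unique bounded functional $\langle\cdot,\gamma\rangle$ on $B^{s,-t}_V$ that is given by integration on atoms. Its norm is at most $K(\gamma)$. If $\gamma$ is also bounded and continuous, then $\langle\mu,\gamma\rangle=\int\gamma\,d\mu$ for every finite measure $\mu\in B^{s,-t}_V$.
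\end{lemma}
\begin{proof} Choose $y^{(n)}\in I^-$ that has the same last $n$ symbols as $y$ and depends only on them. Choose a finite union $E_n$ of cylinders of length $n$ with $\nu_+(E_n)\to1$. Then
$$\gamma_n(x,y)=1_{E_n}(x)\int\gamma(\cdot,y^{(n)})\,d\nu_{x_0\dots x_{n-1}}$$
is a test function. We have $K(\gamma_n)\leq K(\gamma)$, because $W$ does not decrease when a word is extended to the right and $d_-(y^{(n)},y'^{(n)})\leq d_-(y,y')$. For $n\geq|w|$,
$$\int\gamma_n(\cdot,y)\,d\nu_w=\int_{E_n}\gamma(\cdot,y^{(n)})\,d\nu_w\longrightarrow\int\gamma(\cdot,y)\,d\nu_w.$$
If $\mu=\sum_ic_ie_i$, dominated convergence gives $\sum_ic_i\int\gamma\,de_i=\lim_n\langle\mu,\gamma_n\rangle$. So the left side depends only on $\mu$, and it defines the functional. For the last assertion choose $E_n$ such that also $|\mu|\{x\notin E_n\}\to0$. Then $\gamma_n\to\gamma$ boundedly and in $|\mu|$-measure.
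\end{proof}

The following observation will produce test functions with small norm.

\begin{lemma}\label{past} Suppose that $\chi(y)$ depends only on the word $v$ formed by the last $k$ symbols of $y$, and that $|\chi(y)|\leq\ell_-(v)^t$. Then $|\chi|\leq1$ and $|\chi(y)-\chi(y')|\leq2d_-(y,y')^t$.
\end{lemma}
\begin{proof} If the words $v$ and $v'$ of $y$ and $y'$ differ, the longest common suffix of $y$ and $y'$ is a suffix of both words. So $\ell_-(v)$ and $\ell_-(v')$ are at most $d_-(y,y')$.
\end{proof}

\subsection{Multipliers}
\begin{proof}[Proof of Theorem \ref{main2}.B] The hypothesis gives $\beta>t$ and $\alpha'=\alpha(1-t/\beta)>s$. If $\gamma$ is a test function then $\rho\gamma$ is an observable, and we define $\langle\rho\mu,\gamma\rangle=\langle\mu,\rho\gamma\rangle$. By Lemma \ref{eval} it suffices to bound $\rho e$ for an atom $e$. For simple atoms use Lemma \ref{expand} and \eqref{tensor}. For dipoles write
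$$\rho\cdot\big(\nu_w\times(\delta_y-\delta_{y'})\big)=\rho(\cdot,y)\nu_w\times(\delta_y-\delta_{y'})+f\nu_w\times\delta_{y'},$$
where $f=\rho(\cdot,y)-\rho(\cdot,y')$. The first term is treated as before. For the second, note that $|f|\leq Hd_-(y,y')^t$ and
$$|f(x)-f(x')|\leq2H\min\{d_+(x,x')^\alpha,d_-(y,y')^\beta\}\leq2Hd_+(x,x')^{\alpha'}d_-(y,y')^t.$$
Lemma \ref{expand}, with exponent $\alpha'$, gives $\|f\nu_w\|\leq CH\,W(w)d_-(y,y')^t$.
\end{proof}

\begin{rem}\label{sharp} Take the uniform measure on $\{0,1\}^{\mathbb{Z}}$, $\ell_\pm(w)=2^{-|w|}$ and $V=1$. Given $j\geq1$ let $k=\lceil\alpha j/\beta\rceil$. The function $\rho=2^{-\beta k}(-1)^{x_j}y_{-k}$ satisfies \eqref{mult} with $H=2$, and $\gamma=2^{sj}(-1)^{x_j}$ has $\|\gamma\|_\star\leq1$. Let $e$ be a dipole with $|w|=1$ whose points $y,y'$ differ only at the position $-k$. Then
$$\|\rho e\|\geq|\langle e,\rho\gamma\rangle|\asymp2^{\alpha j(s/\alpha+t/\beta-1)},$$
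which is unbounded if $s/\alpha+t/\beta>1$.
\end{rem}

\section{Essential spectral radius of the transfer operator}

Recall that $r_e(T)$ is the largest modulus of a number $z$ such that $z-T$ is not Fredholm. Beyond this radius the spectrum consists of isolated eigenvalues with finite multiplicity. Let $\|T\|_e$ be the distance from $T$ to the compact operators. Let $\|T\|_{nc}$ be the infimum of the $\delta$ such that finitely many balls of radius $\delta$ cover the image of the unit ball. By Nussbaum \cite{Nu},
\begin{equation}\label{nuss}
r_e(T)=\lim_n\|T^n\|_e^{1/n}=\lim_n\|T^n\|_{nc}^{1/n}.
\end{equation}

\subsection{Action on atoms} Fix $n\geq1$. If $|w|>n$, write $w=uv$ with $|u|=n$. By Lemma \ref{dist} and \eqref{W},
\begin{equation}\label{long}
\cL^n(\nu_w\times\delta_y)=f_{u,v}\nu_v\times\delta_{yu},\qquad W(v)\leq Cq_nW(w).
\end{equation}
If $|w|=j+1\leq n$, split $[w]$ into cylinders of length $n+1$. This gives
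\begin{equation}\label{short}
\cL^n(\nu_w\times\delta_y)=\sum_{|u|=n,\ b\in\cA}\nu_w[ub]\,f_{u,b}\nu_b\times\delta_{yu},\qquad V(w_j)\leq q_jW(w),
\end{equation}
where the inequality comes from the definition of $W$.

\begin{prop}\label{atoms} For every atom $e$ we have $\|\cL^ne\|\leq C$. If $e$ is a dipole then
$$\|\cL^ne\|\leq C\max_{0\leq j\leq n}q_jp_{n-j}.$$
\end{prop}
\begin{proof} We use \eqref{branch} and \eqref{tensor} throughout. If $|w|>n$, then \eqref{long} gives $\|\cL^ne\|\leq Cq_n=Cq_np_0$ for both kinds of atoms. Let $|w|=j+1\leq n$. For a simple atom, \eqref{short}, \eqref{markov} and \eqref{weight} give
$$W(w)\|\cL^ne\|\leq C\int V(x_n)\,d\nu_w\leq C\int V(x_{n-j})\,d\nu_{w_j}\leq CV(w_j)\leq CW(w).$$
For a dipole we have $d_-(yu,y'u)\leq C\ell_-(u_j\dots u_{n-1})d_-(y,y')$, so
$$W(w)\|\cL^ne\|\leq C\int\ell_-(x_j\dots x_{n-1})^tV(x_n)\,d\nu_w\leq Cp_{n-j}V(w_j)\leq Cq_jp_{n-j}W(w).$$
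Finally, the sequences $q_n$ and $p_n$ are bounded.
\end{proof}

\subsection{Passing to the unilateral operator} The marginal on $I^+$ defines an operator $\pi\colon B^{s,-t}_V\to B^s_V$ with norm at most $1$ that vanishes on dipoles. Choose $y^a\in I^-_a$ for each symbol $a$. Then $S\eta=\sum_a\eta|_{[a]}\times\delta_{y^a}$ is a bounded right inverse of $\pi$. Let $\cL_+=\pi\cL S$. This is the push-forward by $\sigma_+$ on $B^s_V$, and $\pi\cL=\cL_+\pi$.

\begin{prop}\label{reduce} Let $|z|>\max\{R_+,R_-\}$. Then $z-\cL$ is invertible (respectively, Fredholm) if and only if $z-\cL_+$ is. For each $k\geq1$, the map $\pi$ is an isomorphism from $\ker(z-\cL)^k$ onto $\ker(z-\cL_+)^k$.
\end{prop}
\begin{proof} The projection $\mathrm{Id}-S\pi$ onto $N=\ker\pi$ sends each atom either to zero or to a dipole multiplied by a number in $(0,1]$. By Proposition \ref{atoms}, the spectral radius of $\cL|_N$ is at most $\max\{R_+,R_-\}$. In the decomposition $B^{s,-t}_V=N\oplus S(B^s_V)$ we have
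$$(z-\cL)^k=\begin{pmatrix}(z-\cL|_N)^k&\ast\\0&(z-\cL_+)^k\end{pmatrix},$$
and the upper left block is invertible. All the assertions follow.
\end{proof}

\begin{prop}\label{upper} We have $r_e(\cL_+)\leq\max\{R_+,\kappa(V)\}$.
\end{prop}
\begin{proof} Fix $n$ and $\epsilon>0$. Choose a finite set $F$ such that
$$\int_{\{x_k\notin F\}}V(x_k)\,d\nu_a\leq(\kappa_k+\epsilon)V(a)\quad\text{for all }a\in\cA\text{ and }1\leq k\leq n.$$
Let $\cK$ be the closed absolutely convex hull of all the measures $f_{u,b}\nu_b$ with $b\in F$. It is compact by Lemmas \ref{dist} and \ref{expand}. We estimate the distance from $\cL_+^n\nu_w/W(w)$ to $\cK$.

\noindent{\it Case I. $|w|>n$.} By \eqref{long} the distance is at most $Cq_n$.

\noindent{\it Case II. $|w|=j+1\leq n$.} Take marginals in \eqref{short} and divide by $W(w)\geq1$. The terms with $b\in F$ add up to an element of $\cK$. By \eqref{branch} and \eqref{markov}, the sum of the other terms has norm at most
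$$\frac{C}{W(w)}\int_{\{x_n\notin F\}}V(x_n)\,d\nu_w\leq C(\kappa_{n-j}+\epsilon)\frac{V(w_j)}{W(w)}\leq Cq_j(\kappa_{n-j}+\epsilon).$$

As $\cK$ is closed and absolutely convex, the largest of these bounds holds for the image of the whole unit ball. Letting $\epsilon\to0$ we get
$$\|\cL_+^n\|_{nc}\leq Cq_n+C\max_{j<n}q_j\kappa_{n-j},$$
and we conclude with \eqref{nuss}.
\end{proof}

\subsection{Lower bounds}
\begin{prop}\label{lower} For every $n\geq1$ we have $\max\{q_n,p_n,\kappa_n\}\leq C\|\cL^n\|_e$.
\end{prop}
\begin{proof} Call a sequence of test functions $\gamma_i$ {\it null} if $\|\gamma_i\|_\star\leq C$ and $\langle e,\gamma_i\rangle\to0$ for each atom $e$. Such functionals tend to zero uniformly on compact subsets of $B^{s,-t}_V$. So for any sequence of atoms $e_i$,
$$\limsup_i|\langle\cL^ne_i,\gamma_i\rangle|\leq C\|\cL^n\|_e.$$
We apply this three times.

\smallskip
\noindent{\it Case I. Oscillations in the far future.} Let $o$ be a symbol with successors $b\neq b'$, and let $|u|=n$. Let $v=v_i$ consist of a fixed word that can follow $u$ and ends with $o$, followed by $i$ turns around a fixed loop based at $o$. Put
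$$\gamma_i(x,y)=\ell_+(v)^{-s}\Big(\frac{1_{[vb]}(x)}{\nu_v[vb]}-\frac{1_{[vb']}(x)}{\nu_v[vb']}\Big).$$
The denominators are bounded below by \eqref{markov}. The function $\gamma_i$ vanishes on dipoles. Its integral against $\nu_w$ is zero unless $w$ strictly extends $v$, and then $W(w)\geq\ell_+(v)^{-s}$. So the sequence is null.

Let $e_i$ be a simple atom with word $uvb$. For large $i$ we have $W(uvb)\leq C\ell_+(uv)^{-s}$, since $\ell_+(uv)\to0$ and all the symbols after a fixed prefix belong to the loop or equal $b$. Hence for large $i$
$$\langle\cL^ne_i,\gamma_i\rangle\geq\ell_+(v)^{-s}/W(uvb)\geq C^{-1}\ell_+(u)^s.$$
Taking the supremum over $u$ bounds $q_n$.

\smallskip
\noindent{\it Case II. Oscillations in the far past.} Fix $a\in\cA$ and $T\geq1$. Since some symbol has two predecessors, there are $y^i\neq\tilde y^i$ in $I^-_a$ with $d_-(y^i,\tilde y^i)\to0$. Let $v_i$ be the shortest suffix of $y^i$ that is not a suffix of $\tilde y^i$, so that $\ell_-(v_i)\asymp d_-(y^i,\tilde y^i)$. Let $\chi_i(y)=\ell_-(v_iu)^t$ if $y$ ends with $v_iu$ for some word $u$ of length $n$, and $\chi_i(y)=0$ otherwise. Put
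$$\gamma_i(x,y)=\min\{V(x_0),T\}\,\chi_i(y).$$
By Lemma \ref{past} and \eqref{W} we have $\|\gamma_i\|_\star\leq2$. Also $\sup|\gamma_i|\to0$, so the sequence is null. For the dipole $e_i$ with word $a$ and points $y^i,\tilde y^i$,
$$\langle\cL^ne_i,\gamma_i\rangle\geq\frac{C^{-1}}{V(a)}\int\ell_-(x_0\dots x_{n-1})^t\min\{V(x_n),T\}\,d\nu_a.$$
Letting $T\to\infty$ and taking the supremum over $a$ bounds $p_n$.

\smallskip
\noindent{\it Case III. Escape to infinity.} Take finite sets $F_i\uparrow\cA$. Choose symbols $a_i$ and numbers $T_i\geq1$ such that $\gamma_i=\min\{V(x_0),T_i\}1_{\{x_0\notin F_i\}}$ satisfies
$$\int\gamma_i\circ\sigma_+^n\,d\nu_{a_i}\geq\tfrac12\kappa_nV(a_i).$$
The sequence is null by \eqref{W}. For a simple atom $e_i$ with word $a_i$ we get $\langle\cL^ne_i,\gamma_i\rangle\geq\kappa_n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}.A] The powers are bounded by Proposition \ref{atoms}. Propositions \ref{reduce} and \ref{upper} give the upper bound for $r_e(\cL)$. Proposition \ref{lower} and \eqref{nuss} give the lower bound.
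\end{proof}

\section{The spectrum for finite alphabets}

In this section we work in the classical setting, with $V=1$. By \eqref{gibbs}, the usual formula for the pressure, and the description of extremal Birkhoff averages by invariant measures,
\begin{equation}\label{rates}
\begin{gathered}
R_+=e^{sM_+(\phi_+)},\qquad R_-=\lim_n\Big(\sum_{|u|=n}\ell_+(u)\ell_-(u)^t\Big)^{1/n}=e^{P(\phi_++t\psi_-)},\\
R_0=\lim_n\Big(\min_{|u|=n}\ell_+(u)^s\ell_-(u)^t\Big)^{1/n}.
\end{gathered}
\end{equation}
So $R=\max\{R_+,R_-\}<1$ and $0<R_0\leq\theta^tR_+<R$. We will also need that for every symbol $b$
\begin{equation}\label{any}
\int\ell_-(x_0\dots x_{n-1})^t\,d\nu_b\asymp p_n.
\end{equation}
Indeed, given $a\in\cA$, choose a word $ua$ of bounded length that starts with $b$. The integrand is at least $C^{-1}\ell_-(x_{|u|}\dots x_{|u|+n-1})^t$. Restrict the integral to $[ua]$ and apply \eqref{markov}.

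\subsection{The inverse operator}
\begin{prop}\label{inverse} For $|u|=n$ and $v$ nonempty,
\begin{equation}\label{back}
\|\cL^{-n}(\nu_v\times\delta_{yu})\|\leq C\ell_+(u)^{-s}\ell_+(v)^{-s}.
\end{equation}
The operator $\cL^{-1}$ is bounded, with spectral radius at most $1/R_0$.
\end{prop}
\begin{proof} We have $\cL^{-n}(\nu_v\times\delta_{yu})=f\nu_{uv}\times\delta_y$, where $f=1/f_{u,v}\circ\sigma_+^n$. By Lemma \ref{dist}, $f$ satisfies the hypotheses of Lemma \ref{expand} on $[uv]$ with $\alpha=s_+$ and $H\leq C$. This gives \eqref{back}.

Consider a dipole $e$. If its two points end with the same word $u$ of length $n$, removing $u$ multiplies their distance by at most $C/\ell_-(u)$. So $\|\cL^{-n}e\|\leq C\ell_+(u)^{-s}\ell_-(u)^{-t}$ by \eqref{tensor}. If they end with different words $u$ and $u'$ of length $n$, their distance is at least $\max\{\ell_-(u),\ell_-(u')\}$, and we apply \eqref{back} to the two terms separately. We conclude that
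$$\|\cL^{-n}\|\leq C\max_{|u|=n}\ell_+(u)^{-s}\ell_-(u)^{-t}.\qedhere$$
\end{proof}

\subsection{The annulus has no gaps}
\begin{prop}\label{annulus} If $|z|>R_0$ and $z-\cL$ is invertible, then $|z|\geq R$.
\end{prop}
\begin{proof} Let $G=(z-\cL)^{-1}$. Take a symbol $o'$ with predecessors $a\neq a'$ and a symbol $o$ with successors $b\neq b'$. Fix $n\geq1$. Call a word $w$ {\it good} if it starts with $o'$, ends with $o$, and for each $1\leq k\leq n$ there is $i$ with $w_i\neq w_{i+k}$.

A long piece of a nonperiodic path can be extended to a good word. To a fixed good word we may append a long word that attains the minimum in \eqref{rates}, and then return to $o$, using connecting words of bounded length. Since $|z|>R_0$, this gives a sequence of good words along which
\begin{equation}\label{small}
|z|^{-|w|}\ell_+(w)^s\ell_-(w)^t\longrightarrow0.
\end{equation}

Let $w$ be good, $m=|w|$ and $j\in\{1,n\}$. Let $\bar y,\bar y'\in I^-$ end with $a$ and $a'$ respectively. Put $\Lambda(x)=\ell_-(x_m\dots x_{m+j-1})^t$ and
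$$A=\int_{[wb]}\Lambda\,d\nu_w,\qquad A'=\int_{[wb']}\Lambda\,d\nu_w.$$
By \eqref{markov} and \eqref{any}, $A\asymp A'\asymp p_j$. Define
$$\mu=\nu_{wb}\times(\delta_{\bar y}-\delta_{\bar y'}),\qquad\gamma(x,y)=1_{\{y_{-1}=a\}}\,\Lambda(x)\Big(\frac{1_{[wb]}(x)}{A}-\frac{1_{[wb']}(x)}{A'}\Big).$$

\noindent{\it Claim A. $\|\cL^m\mu\|\leq C\ell_-(w)^t$ and $\|\gamma\|_\star\leq C\ell_+(w)^s/p_j$.}

The first bound holds because $\cL^m\mu=f_{w,b}\nu_b\times(\delta_{\bar yw}-\delta_{\bar y'w})$. For the second, note that $|\gamma|\leq C/p_j$. The integral $\int\gamma(\cdot,y)\,d\nu_v$ vanishes unless $v$ strictly extends $w$, and then $W(v)\geq\ell_+(w)^{-s}$. Moreover $\gamma(\cdot,y)=\gamma(\cdot,y')$ unless $d_-(y,y')=1$.

\smallskip
\noindent{\it Claim B. The numbers $\xi_k=\langle G\cL^k\mu,\gamma\rangle$ satisfy $1\leq|z|^{n+1}|\xi_{-n}|+|z|^{1-m}|\xi_m|$.}

We have $z\xi_k-\xi_{k+1}=\langle\mu,\gamma\circ\sigma^k\rangle$. For $k=0$ this equals $1/\nu_w[wb]\geq1$. For $k\geq1$ it is zero, since $\gamma\circ\sigma^k$ does not depend on $y$. For $-n\leq k\leq-1$ it is also zero, since a good word cannot occur in a path both at the position $0$ and at the position $k$. So $\xi_0=z^n\xi_{-n}$ and $\xi_1=z^{1-m}\xi_m$, and the claim follows.

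\smallskip
By Claim A and \eqref{small}, the term $|z|^{1-m}|\xi_m|$ tends to zero along our sequence of good words. We now bound $\xi_{-n}$, independently of $w$, in two ways.

First take $j=n$. The function $\gamma\circ\sigma^{-m-n}$ depends only on the last $m+n+1$ symbols of $y$. It vanishes unless they form a word $awu$ with $|u|=n$, and then its modulus is at most
$$C\ell_-(u)^t/p_n\leq C\ell_-(awu)^t\ell_-(w)^{-t}/p_n.$$
Lemma \ref{past} gives $\|\gamma\circ\sigma^{-m-n}\|_\star\leq C\ell_-(w)^{-t}/p_n$. Since $G$ commutes with $\cL$,
$$|\xi_{-n}|=|\langle G\cL^m\mu,\gamma\circ\sigma^{-m-n}\rangle|\leq C\|G\|/p_n.$$

Next take $j=1$. Choose $\bar y$ and $\bar y'$ that end with a word attaining $q_n$, followed by words of bounded length that end with $a$ and $a'$. The words $u,u'$ formed by their last $n$ symbols satisfy $\ell_+(u)^s\geq C^{-1}q_n$ and $\ell_+(u')^s\geq C^{-1}q_n$. By \eqref{back} we have $\|\cL^{-n}\mu\|\leq C\ell_+(w)^{-s}/q_n$, and Claim A gives
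$$|\xi_{-n}|\leq C\|G\|/q_n.$$

Applying Claim B with each of these choices, we obtain $\max\{p_n,q_n\}\leq C\|G\|\,|z|^{n+1}$, with $C$ independent of $n$. Hence $R\leq|z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}] Part A follows from Theorem \ref{main2}.A, \eqref{rates} and Proposition \ref{inverse}. If $s\leq\min\{t,1\}$, H\"older's inequality and $\sum_{|u|=n}\ell_\pm(u)=1$ give
$$\sum_{|u|=n}\ell_+(u)\ell_-(u)^t\leq q_n\sum_{|u|=n}\ell_+(u)^{1-s}\ell_-(u)^s\leq q_n.$$
So $R_-\leq R_+$, which is B.

The spectrum is closed, so by Propositions \ref{inverse} and \ref{annulus} its part in $\{|z|\leq R\}$ is the stated annulus. On $\{|z|>R\}$, Proposition \ref{reduce} allows us to replace $\cL$ by $\cL_+$. By Lemma \ref{expand}, the map $f\mapsto fm_+$ embeds $C^{s_+}(I^+,d_+)$ continuously in $B^s$. The image contains every $\nu_w$, so it is dense, and the embedding intertwines $\cL_{\phi_+}$ with $\cL_+$. Bounded distortion gives the usual inequality
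$$\|\cL_{\phi_+}^nf\|_{C^{s_+}}\leq C\max_{|u|=n}\ell_+(u)^{s_+}\|f\|_{C^{s_+}}+C\|f\|_\infty.$$
By Hennion's theorem \cite{He}, $r_e(\cL_{\phi_+})\leq e^{s_+M_+(\phi_+)}<R$. Thus $\mathcal{E}$ is finite, and the resolvents of $\cL_{\phi_+}$ and $\cL_+$ are both meromorphic on $\{|z|>R\}$. They agree on the smaller space, and so do their spectral projections. These projections have finite rank, so by density they have the same ranges (this argument is that of \cite[Appendix A]{BT}). This proves C.
\end{proof}

\section{Spectral gap and Strong positive recurrence}

\begin{proof}[Proof of Theorem \ref{main2}.C] By part A we have $r_e(\cL)<1$, and the spectral radius is at most $1$. Let $\mu\in B^{s,-t}_V$ and let $\gamma$ be a test function. For large $k$ the function $\gamma\circ\sigma^k$ depends only on $x$. Since $\pi\mu\ll\nu_+$ and $\nu$ is mixing,
$$\langle\cL^n\mu,\gamma\rangle\longrightarrow\langle\mu,1\rangle\int\gamma\,d\nu.$$
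So if $\cL\mu=z\mu$ with $\mu\neq0$ and $|z|=1$, then $z=1$ and $\mu=\langle\mu,1\rangle\nu$. The nonzero functional $\langle\cdot,1\rangle$ is $\cL$-invariant, so $1$ belongs to the spectrum and is therefore an eigenvalue. Hence $\nu\in B^{s,-t}_V$. There is no nontrivial Jordan block at $1$, because the powers of $\cL$ are bounded. Thus $1$ is simple, its spectral projection is $\mu\mapsto\langle\mu,1\rangle\nu$, and the rest of the spectrum lies in a disc of radius smaller than $1$. This is the first estimate. The second follows from part B and Lemma \ref{eval}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}.A] Let $N_i$ be the multiplication by $1_{\{x_0\notin F_i\}}$. These operators tend to zero strongly, so $\|N_i\|\leq D$ for some $D\geq1$, and $\|N_iT\|\to0$ for every compact operator $T$. Let $r>r_e(\cL)$. By \eqref{nuss} there are $n$ and a compact operator $T$ with $D\|\cL^n-T\|\leq r^n/2$. So $\|N_i\cL^n\|\leq r^n$ for some $i$. For every $k$,
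$$\nu(\tau_{F_i}>kn)\leq\nu\{x_n,x_{2n},\dots,x_{kn}\notin F_i\}=\langle(N_i\cL^n)^k\nu,1\rangle\leq Cr^{kn}.$$
Therefore $\kappa_\infty\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}.B] Choose a finite set $F_0$ such that $\Phi=r^{-\tau}$ is $\nu_+$-integrable, where $\tau=\tau_{F_0}$. Define
$$V(a)=\int\Phi\,d\nu_a.$$
For $E\subset\cA$ let $\Phi_E=\Phi\,1_{\{x_0\in E\}}$. By \eqref{markov},
$$\int_{\{x_n\in E\}}V(x_n)\,d\nu_a=\sum_{|u|=n,\ b\in E}\nu_a[ub]\,V(b)\leq C\int\Phi_E\circ\sigma_+^n\,d\nu_a.$$
On $\{\tau\geq n\}$ we have $\Phi\circ\sigma_+^n=r^n\Phi$. The set $[a]\cap\{\tau<n\}$ is a disjoint union of cylinders $[ub]$ with $b\in F_0$ and $|u|<n$. For each of them, \eqref{markov} and the invariance of $\nu_+$ give
$$\int\Phi_E\circ\sigma_+^n\,d\nu_{ub}\leq C\int\Phi_E\circ\sigma_+^{n-|u|}\,d\nu_b\leq\frac{C}{\nu_+[b]}\int\Phi_E\,d\nu_+.$$
Since $F_0$ is finite, we obtain
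$$\int_{\{x_n\in E\}}V(x_n)\,d\nu_a\leq Cr^nV(a)+C\int\Phi_E\,d\nu_+,$$
with $C$ independent of $E$. Taking $E=\cA$ shows that $V$ is a weight. Taking $E=\cA\setminus F$, with finite sets $F\uparrow\cA$, shows that $\kappa_n\leq Cr^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}.C and D] Clearly i implies ii. By B and Theorem \ref{main2}.C, ii implies iii. Multiplication by $1_{\{x_0\in F\}}$ either fixes or kills each atom, so $B^{s,-t}_V$ is admissible whenever it contains $\nu$. Thus iii implies iv. By A, iv implies ii.

To see that iii implies i we perturb at one symbol, an idea taken from \cite{CS}. Fix $a\in\cA$ and let $\cL_\zeta\mu=\cL(e^{-\zeta1_{\{x_0=a\}}}\mu)$. This family is analytic in $\zeta$. The simple eigenvalue $1$ continues analytically, with derivative $-\nu_+[a]<0$ at $\zeta=0$, and for small $\zeta$ the rest of the spectrum stays inside the open unit disc. So $\cL_\zeta$ has spectral radius smaller than $1$ for small $\zeta>0$. Then
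$$\nu(\tau_{\{a\}}\geq n)\leq\int e^{-\zeta\#\{0\leq j<n\colon x_j=a\}}\,d\nu=\langle\cL_\zeta^n\nu,1\rangle$$
decays exponentially. This proves C.

Let $\nu$ be Markov. Then $s$ and $t$ may be as large as we wish. If $\kappa_\infty<r<1$, part B and Theorem \ref{main2} give admissible spaces with $r_e(\cL)\leq\max\{\theta^s,\theta^t,r\}$. If $\kappa_\infty=1$, the finite measures with the total variation norm form an admissible space with $r_e(\cL)\leq1$. Together with A this proves D.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main4}] We use the coding theorem of Buzzi, Crovisier and Sarig \cite[Theorem 10.5]{BCS}, applied to the Borel homoclinic class of $\mu_f$, in the following form. There are an irreducible strongly positively recurrent Markov shift and a H\"older map $\Pi$ from it to $X$ that semiconjugates the shift to $f$ and sends its measure of maximal entropy to $\mu_f$. That measure is a stationary Markov chain whose return times to a symbol have exponential tails.

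Let $p$ be the period of this shift. Restrict its $p$-th iterate to a cyclic component and take words of length $p$ as symbols. We get a shift $(I,\sigma)$ as in Section \ref{setting}, with a Markov measure $\nu$, and $\Pi\circ\sigma=f^p\circ\Pi$. The probability $\Pi_\star\nu\ll\mu_f$ is $f^p$-invariant, so it equals $\mu_f$ because $\mu_f$ is mixing. The excursions of the original chain from a fixed symbol are independent, have exponential tails, and start with a given word of length $p$ with a fixed positive probability. So $\nu$ is strongly positively recurrent.

Take $\ell_\pm(w)=2^{-|w|}$. There is $\alpha>0$ such that, for $\gamma\in C^\beta(X)$ and $0\leq j\leq p$, the function $\gamma^j=\gamma\circ f^j\circ\Pi$ satisfies the hypotheses of Theorem \ref{main2}.B on $\rho$, with both exponents equal to $\alpha$ and $H\leq C\|\gamma\|_{C^{\beta/2}}$. Choose $s=t<\alpha/2$ and a weight $V$ as in Theorem \ref{main3}.C.iii. Define a bounded operator $\Theta\colon(B^{s,-t}_V)^p\to C^\beta(X)^\star$ by
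$$\langle\Theta(\mu_0,\dots,\mu_{p-1}),\gamma\rangle=\sum_{j<p}\langle\mu_j,\gamma^j\rangle.$$
Let $\cB$ be its image, with the quotient norm. The elements of $\cB$ are continuous for the $C^{\beta/2}$ norm, so they are determined by their values on smooth functions. We have
\begin{align*}
\rho\,\Theta(\mu_0,\dots,\mu_{p-1})&=\Theta(\rho^0\mu_0,\dots,\rho^{p-1}\mu_{p-1}),\\
f_\star\Theta(\mu_0,\dots,\mu_{p-1})&=\Theta(\cL\mu_{p-1},\mu_0,\dots,\mu_{p-2}),\\
\Theta(c_0\nu,\dots,c_{p-1}\nu)&=(c_0+\dots+c_{p-1})\mu_f,
\end{align*}
where $\rho^j=\rho\circ f^j\circ\Pi$. These identities hold for finite measures by Lemma \ref{eval}, and in general by continuity. In particular $f_\star^p$ acts as $\cL$ on each coordinate. The two estimates now follow from Theorem \ref{main2}.B and from the spectral gap of $\cL$.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{same}}

The space of \cite{MS} consists of the $\ell^1$ combinations of the measures $a_Qm_+\times b_Jm_-$, where $a_Q$ and $b_J$ are normalized Haar functions. We recall their form. The measure $a_Qm_+$ is either $m_+$ or $c\,(\xi-\xi')$. Here $\xi$ and $\xi'$ are normalized restrictions of $m_+$ to unions of children of a cylinder $[w]$, and $c\asymp\ell_+(w)^s$. Similarly $b_Jm_-$ is either $m_-$ or $c\,(\xi-\xi')$, where $\xi$ and $\xi'$ are probabilities on the set of pasts that end with a word $v$, and $c\asymp\ell_-(v)^{-t}$.

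Since $1/h\in C^{s_+}(I^+,d_+)$, Lemma \ref{expand} gives $\|a_Qm_+\|\leq C$ in $B^s$. For the full shift \eqref{tensor} holds for every $\eta\in B^s$. So $y\mapsto\eta\times\delta_y$ is continuous, and integrating \eqref{tensor} we get
$$\|\eta\times m_-\|\leq\|\eta\|,\qquad\|\eta\times(\xi-\xi')\|\leq\|\eta\|\,\ell_-(v)^t.$$
Hence the measures $a_Qm_+\times b_Jm_-$ are bounded in $B^{s,-t}$.

For the converse, let $m_w$ be the normalized restriction of $m_+$ to $[w]$. By \cite[Section 5]{MS}, the norm of a product in $B^s_{1,1}\otimes B^{-t}_{1,1}$ is the product of the norms, and
$$\|m_w\|_{B^s_{1,1}}\leq C\ell_+(w)^{-s},\qquad\|\delta_y\|_{B^{-t}_{1,1}}\leq C,\qquad\|\delta_y-\delta_{y'}\|_{B^{-t}_{1,1}}\leq Cd_-(y,y')^t.$$
The density of $\nu_w$ with respect to $m_w$ is a bounded multiple of $h$. Telescoping as in Lemma \ref{expand} gives $\nu_w=\sum_vc_vm_{wv}$ with $|c_v|\leq C\ell_+(v)^{s_+}m_w[wv]$. Therefore
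$$\|\nu_w\|_{B^s_{1,1}}\leq C\ell_+(w)^{-s}\sum_v\ell_+(v)^{s_+-s}m_w[wv]\leq CW(w),$$
and our atoms are bounded in the space of \cite{MS}. So the two spaces coincide and their norms are equivalent. Both transfer operators act as the push-forward by $\sigma$ on the dense span of the Haar products, so they coincide too. \qed

\end{document}
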